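\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1:}}

\title{Chebyshev Inequalities for Sums and Products\\ of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best possible two-sided Chebyshev inequality for the mean of $T$ i.i.d.\ random variables with known variance. For every $T$ and every deviation of at least three standard errors, which covers all confidence levels of $90\%$ or more, the unique worst case is a symmetric three-point distribution. In the same range we find the sharp dimension-free bound for i.i.d.\ random vectors. If the vectors are independent but share only their mean and total variance, the sharp dimension-free bound from four standard errors onwards is given by a Chebyshev polynomial of the first kind. Finally, we compute in closed form the worst-case lower quantiles of a geometric random walk whose i.i.d.\ factors have known mean and variance, for all horizons and all levels up to $5\%$.
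\end{abstract}

\section{Introduction}

For independent random variables $\tilde\xi_1,\dots,\tilde\xi_T$ with mean $\mu$ and variance $\sigma^2$, the inequality of Bienaym\'e and Chebyshev \cite{Bienayme,Chebyshev} states that
\begin{equation}\label{eq:classical}
\PP\Big(\big|\textstyle\sum_{t=1}^T(\tilde\xi_t-\mu)\big|\ge k\sigma\sqrt T\Big)\le \dfrac1{k^2}.
\end{equation}
If $T=1$ and $k\ge1$, equality holds under the three-point distribution
\begin{equation}\label{eq:threepoint}
(1-s)\,\delta_\mu+\tfrac s2\,\delta_{\mu-k\sigma\sqrt T}+\tfrac s2\,\delta_{\mu+k\sigma\sqrt T},\qquad s=\frac1{Tk^2}.
\end{equation}
The proof of \eqref{eq:classical} only uses that the summands are uncorrelated, and for uncorrelated summands the bound remains sharp. A sum of $T\ge2$ independent variables, however, cannot follow an arbitrary distribution. The central limit theorem does not reveal the best constant either, since the worst distribution may change with $T$.

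The same issue arises for products. Rujeerapaiboon, Kuhn and Wiesemann \cite{RKW} use semidefinite programming to obtain sharp tail bounds for $\prod_{t}\tilde\xi_t$ when the factors are non-negative and have permutation-symmetric first and second moments. They apply these bounds to the value-at-risk of an investor's terminal wealth. Their model allows any dependence that is consistent with the covariances, and it admits walks that reach zero with certainty within a finite horizon. The bounds for a geometric random walk in the usual sense, with i.i.d.\ factors, are not covered.

Bounds of this kind are usually derived from convex duality \cite{MO,BP,VBC,RKW}. Independence makes the family of admissible distributions non-convex, and much less is known. Hoeffding \cite{Hoeffding} reduces the independent case to a non-convex problem over distributions with few atoms. This reduction does not preserve identical marginals. Hoeffding and Shrikhande \cite{HS} treat two i.i.d.\ summands and give bounds for general $T$ that are asymptotically sharp in the far tail. The closest earlier work that we know of is that of Bickel and Krieger \cite{BK}, who study \eqref{eq:classical} for i.i.d.\ averages (we cite this paper from memory). The distribution \eqref{eq:threepoint} is a familiar test case, see also \cite{Catoni}. We claim no credit for it as a candidate, nor for the asymptotics of the bound as $k\to\infty$. We are not aware of any proof of its exact optimality on a range of $k$ that does not depend on $T$.

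The analogous questions for \emph{Markov's} inequality were settled in 2026. Feige's conjecture \cite{Feige} was deduced in \cite{Fu,NW} from a theorem of Vlassis and Thomas \cite{VT}. Ling \cite{Ling} proved Samuels' conjecture \cite{Samuels} (see also \cite{SW}), and Chi, Sun and Wang \cite{CSW} solved the i.i.d.\ problem. These results concern sums of non-negative variables with known means. They do not apply to the square of the sum in \eqref{eq:classical}, whose cross terms are dependent and have both signs. Indeed, cancellations shape the answers below.

We prove the following results, where $T\ge2$ is arbitrary and $s=1/(Tk^2)$.
\begin{itemize}
\item[(i)] For i.i.d.\ random variables and $k\ge3$, the best possible right hand side in \eqref{eq:classical} is
\[
1-\sum_{j=0}^{\lfloor T/2\rfloor}\frac{T!}{j!\,j!\,(T-2j)!}\Big(\frac s2\Big)^{2j}(1-s)^{T-2j},
\]
and \eqref{eq:threepoint} is the only distribution that attains it.
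\item[(ii)] For i.i.d.\ random vectors and $k\ge3$, the best dimension-free bound is $1-(1-s)^T$.
\item[(iii)] For independent random vectors with a common mean and total variance and for $k\ge4$, the best dimension-free bound is $1-2s^{T/2}\mathcal C_T(1/(2\sqrt s))$, where $\mathcal C_T$ is the Chebyshev polynomial of the first kind of degree $T$.
\item[(iv)] For a product of i.i.d.\ non-negative factors with known mean and variance, the worst-case value-at-risk has a closed form at every level $\epsilon\le5\%$.
\end{itemize}
Some restriction on $k$ is necessary in (i) and (ii). We do not claim that our thresholds are optimal, and the sharp bounds for small $k$ remain open.

The proofs split each variable into a small part and a rare jump, as in the work of Fuk and Nagaev \cite{FN}, and they control the small parts through fourth moments, as in \cite{HZZ}. Samples with no large value and with one large value are also counted separately in \cite{CSW}. To obtain exact bounds we must account for every way in which a distribution can differ from the extremal one: it can contain small noise, it can drift, and its jumps can land short of or beyond the threshold. We show that each of these costs more variance than the probability it gains is worth.

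Section~\ref{sec:jumps} introduces the decomposition. Sections~\ref{sec:real}, \ref{sec:vector} and \ref{sec:product} treat real sums, vector sums and products, and Section~\ref{sec:examples} evaluates the bounds.

\paragraph{Notation} Random objects carry a tilde, and $\delta_x$ is the unit mass at $x$. We write $\|\cdot\|$ for the Euclidean norm, $x^\pm=\max\{\pm x,0\}$, and $\EE[\tilde x;\mathcal J]$ for the expectation of $\tilde x$ restricted to the event $\mathcal J$. Throughout, $T\ge2$ and $\vartheta=1-1/T$. Decimal constants are rounded in the safe direction.

\section{Jump Decomposition of Independent Summands}\label{sec:jumps}

Fix $\mu\in\mathbb R^d$ and $\sigma>0$. The ambiguity set $\mathcal P^{\rm ind}_d$ consists of all distributions of independent random vectors $\tilde\xi_1,\dots,\tilde\xi_T$ in $\mathbb R^d$ with $\EE\tilde\xi_t=\mu$ and $\EE\|\tilde\xi_t-\mu\|^2=\sigma^2$. Its subset $\mathcal P^{\rm iid}_d$ requires identical marginals. We study
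\[
{\rm C}^{\rm iid}_d(k)=\sup_{\PP\in\mathcal P^{\rm iid}_d}\PP\Big(\big\|\textstyle\sum_{t=1}^T(\tilde\xi_t-\mu)\big\|\ge k\sigma\sqrt T\Big)
\]
and the corresponding supremum ${\rm C}^{\rm ind}_d(k)$ over $\mathcal P^{\rm ind}_d$, always for $k\ge3$. Set $\tilde x_t=(\tilde\xi_t-\mu)/(k\sigma\sqrt T)$ and $\tilde S=\sum_t\tilde x_t$. Then $\EE\tilde x_t=0$ and $\EE\|\tilde x_t\|^2=s$, and we need lower bounds on $\PP(\|\tilde S\|<1)$.

We measure jumps from a robust center, namely Huber's skipped mean \cite{Huber}, with the radius $r=\sqrt{2/5}$.

\begin{prop}[Jump Decomposition]\label{prop:dec}
There is a point $b_t$, depending only on the distribution of $\tilde x_t$, with the following properties. Let $\tilde z_t=\tilde x_t-b_t$, $\mathcal J_t=\{\|\tilde z_t\|\ge r\}$ and $p_t=\PP(\mathcal J_t)$. Then $p_t<1$, and with $g_t=\EE[\|\tilde z_t\|^2\,|\,\mathcal J_t^c]$ and $s_t=s-(1-p_t)g_t$ we have
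\begin{gather}
\EE[\tilde z_t\,|\,\mathcal J_t^c]=0,\qquad \EE[\tilde z_t;\mathcal J_t]=-b_t,\qquad \EE[\|\tilde z_t\|^2;\mathcal J_t]=s_t+\|b_t\|^2,\label{eq:mom}\\
p_t\le\tfrac52s_t,\qquad (1-p_t)\|b_t\|^2\le p_ts_t.\label{eq:pb}
\end{gather}
\end{prop}

\begin{proof}
The continuous function $f(b)=\EE\min\{\|\tilde x_t-b\|^2,r^2\}$ tends to $r^2$ at infinity, while $f(0)\le s<r^2$. It thus has a minimizer $b_t$, and $p_t<1$. The inequality $f(b_t)=(1-p_t)g_t+p_tr^2\le s$ is the first part of \eqref{eq:pb}. Next, $f(b)\le\EE[\|\tilde x_t-b\|^2;\mathcal J_t^c]+p_tr^2$ with equality at $b_t$. Hence $b_t$ minimizes this quadratic, which gives the first identity in \eqref{eq:mom}. The other two follow from $\EE\tilde z_t=-b_t$ and $\EE\|\tilde z_t\|^2=s+\|b_t\|^2$. Finally, the Cauchy--Schwarz inequality yields $\|b_t\|^2\le p_t(s_t+\|b_t\|^2)$.
\end{proof}

We say that $t$ \emph{jumps} if $\mathcal J_t$ occurs, and we let $\tilde N$ be the number of jumps. Define the drift $B=\sum_tb_t$, its norm $\beta=\|B\|$, the noise variance $g=\sum_tg_t$, and $P_0=\prod_t(1-p_t)$. Then $\tilde S=B+\sum_t\tilde z_t$. Given the set of indices that jump, the $\tilde z_t$ remain independent, and those that do not jump are centered and have norm below $r$. The landing points of the jumps are described by
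\[
\nu(\cdot)=\sum_{t=1}^T\frac{\PP(\{B+\tilde z_t\in\cdot\}\cap\mathcal J_t)}{1-p_t},\qquad \Lambda=\nu(\mathbb R^d),\qquad D^\pm=\int(1-\|y\|^2)^\pm\,\nu({\rm d}y).
\]
We call $u=u(y)=1-\|y\|$ the \emph{depth} of $y$. Note that $u\le1-r+\beta$ holds $\nu$-almost everywhere.

\begin{prop}[At Most One Jump]\label{prop:one}
Let $1-r+\beta\le\bar u<1$ and $\tau\ge0$. Then $Q=\PP(\|\tilde S\|<1,\,\tilde N\le1)/P_0$ satisfies
\[
Q\ge1-F+\Big(1+\tau\,\frac{2-(2+\tau)\bar u}{2-\bar u}\Big)D^+-(1+\tau)^2\sum_{t=1}^T\frac{p_t(g-g_t)}{1-p_t},
\]
where $F=\beta^4+6\beta^2g+4r\beta g+\frac25g+3\vartheta g^2$.
\end{prop}

\begin{proof}
Given $\tilde N=0$, we have $\tilde S=B+\tilde Z$, where $\tilde Z$ is a sum of independent centered vectors of norm below $r$. Expanding the products shows that
\[
\EE\|\tilde Z\|^4\le r^2g+3\sum_{t\ne t'}g_tg_{t'}\le\tfrac25g+3\vartheta g^2\quad\text{and}\quad\EE\big[\langle B,\tilde Z\rangle\|\tilde Z\|^2\big]\le r\beta g.
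\]
Thus $\EE\|B+\tilde Z\|^4\le F$, and the event $\tilde N=0$ contributes at least $1-F$ to $Q$.

If only $t$ jumps and $B+\tilde z_t=y$, then $\tilde S$ has conditional mean $y\neq0$ and total variance $g-g_t$. The open ball of radius $1/(1+\tau)$ centered at $\frac{\tau}{1+\tau}\,y/\|y\|$ lies in the open unit ball. By Markov's inequality, it contains $\tilde S$ with conditional probability at least
\[
1-\big(1-(1+\tau)u\big)^2-(1+\tau)^2(g-g_t)=(1-\|y\|^2)\Big(1+\tau\,\frac{2-(2+\tau)u}{2-u}\Big)-(1+\tau)^2(g-g_t).
\]
The fraction decreases in $u$. We use this bound for $0\le u\le\bar u$ and the bound $0$ for $u<0$. Integrating over $y$ and summing over $t$ proves the claim.
\end{proof}

In the i.i.d.\ case we write $p=p_t$, so that $\Lambda=Tp/(1-p)$, and we set
\[
\lambda=\vartheta\Lambda,\qquad m=\frac{T(p-s)}{1-p},\qquad\kappa=\frac{1+\vartheta-Tp}{1-p},\qquad\chi=\frac{s_t}{s}\in[0,1].
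\]
Expanding $y=B+z$ and using \eqref{eq:mom} gives
\begin{equation}\label{eq:budget}
\int y\,\nu({\rm d}y)=-\frac{1-Tp}{1-p}\,B,\qquad m=D^+-D^--g-\kappa\beta^2.
\end{equation}
The second identity says that the jump probability can exceed $s$ only if some jumps land inside the unit ball, and that overshoot, noise and drift all reduce it. As $Ts\le1/9$, the bounds \eqref{eq:pb} imply $p\le5/36$, $\vartheta\le1-p$ and
\begin{equation}\label{eq:sizes}
\lambda\le Tp\le\tfrac5{18}\chi,\qquad\Lambda\le\tfrac{10}{31}\chi,\qquad\beta^2\le0.036\,\chi^2,\qquad(1-p)g\le\tfrac19(1-\chi).
\end{equation}
In particular, we may take $\bar u=0.56$. Finally, any $p,s\in[0,1)$ satisfy
\begin{equation}\label{eq:slope}
\Big(\frac{1-s}{1-p}\Big)^T=1+Am,\quad\text{where}\quad 1+\frac{\vartheta m}2\le A=\int_0^1\Big(1+\frac{xm}T\Big)^{T-1}{\rm d}x\le\int_0^1e^{x\vartheta m}\dd x.
\end{equation}

\section{Two-Sided Chebyshev Bounds}\label{sec:real}

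Consider a walk with independent steps that equal $\pm1$ with probability $p/2$ each and $0$ otherwise. After $T$ steps it is at the origin with probability
\[
U(p)=\sum_{j=0}^{\lfloor T/2\rfloor}\frac{T!}{j!\,j!\,(T-2j)!}\Big(\frac p2\Big)^{2j}(1-p)^{T-2j}.
\]

\begin{thm}[Two-Sided Chebyshev Bound]\label{thm:real}
For all $T\ge2$ and $k\ge3$ we have ${\rm C}^{\rm iid}_1(k)=1-U(s)$. The supremum is attained iff the $\tilde\xi_t$ follow the distribution \eqref{eq:threepoint}.
\end{thm}

\begin{proof}
Under \eqref{eq:threepoint} we have $\PP(|\tilde S|<1)=U(s)$. Now fix any $\PP\in\mathcal P^{\rm iid}_1$. Lemma~\ref{lem:core} below handles the samples with at most one jump. We add the samples in which the jumps cancel.

\step1 Let $\nu_\pm$ be the restrictions of $\nu$ to the two open half-lines and $\Lambda_\pm$ their masses. Set
\[
w=\Lambda_+\Lambda_-,\qquad\Gamma=\Lambda_+-\Lambda_-,\qquad w_0=\Lambda^2/4=w+\Gamma^2/4\le0.027.
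\]
For $j\ge1$, let $\mathcal E_j$ be the event that there are $2j$ jumps, of which $j$ have a positive and $j$ a negative landing point. Then
\[
\frac{\PP(\mathcal E_j)}{P_0}=c_jw^j\quad\text{and}\quad\frac{U(p)}{P_0}=1+\sum_{j\ge1}c_jw_0^j,\quad\text{where}\quad c_j=\frac{T!}{j!^2(T-2j)!\,T^{2j}}\le\frac{\vartheta}{j!^2}
\]
and $j\le T/2$. On $\mathcal E_j$, match the positive with the negative jumps in the order of their indices. A pair with depths $u$ and $u'$ contributes $u'-u-2B$ to $\tilde S$. Thus $\tilde S$ is the sum of $j$ terms of the form $u'-u-B$, of $j-1$ terms $-B$, and of independent centered noise with variance at most $g$. Define $M=\iint(u'-u-B)^2\dd\nu_+\dd\nu_-$, where $u$ is integrated against $\nu_+$ and $u'$ against $\nu_-$. The Markov and Cauchy--Schwarz inequalities give
\[
\PP(\{|\tilde S|<1\}\cap\mathcal E_j)/P_0\ge c_jw^j\big(1-g-(2j-1)(j-1)\beta^2\big)-c_j\,j(2j-1)w^{j-1}M.
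\]
We have $w_0^j-w^j\le jw_0^{j-1}\Gamma^2/4$ as well as
\[
\sum_{j\ge1}\frac{w_0^{j-1}}{j!^2}\le1.01,\qquad\sum_{j\ge1}\frac{j(2j-1)w_0^{j-1}}{j!^2}\le1.05,\qquad\sum_{j\ge1}\frac{(2j-1)(j-1)w_0^j}{j!^2}\le0.001.
\]
Summing over $j$ therefore yields
\begin{equation}\label{eq:pairs}
\frac{\PP(|\tilde S|<1,\,\tilde N\ge2)}{P_0}\ge\frac{U(p)}{P_0}-1-0.26\lambda\Lambda g-\vartheta\Big[1.05\Big(\frac{\Gamma^2}4+M\Big)+0.001\beta^2\Big].
\end{equation}

\step2 We bound the last bracket. Let $I_\pm=\int u\dd\nu_\pm$ and $K=\iint(u'-u)^2\dd\nu_+\dd\nu_-$. As $y={\rm sign}(y)(1-u)$, the first identity in \eqref{eq:budget} shows that $|\Gamma-(I_+-I_-)|\le\beta$. Hence
\[
\Gamma^2/4\le(I_+-I_-)^2+\beta^2/3\qquad\text{and}\qquad M\le\tfrac65K+6w_0\beta^2.
\]
Using $I_\pm^2\le\Lambda_\pm\int u^2\dd\nu_\pm$ and $-I_+I_-\le\int u^+\dd\nu\int u^-\dd\nu\le0.56\Lambda\int u^-\dd\nu$, we find
\[
(I_+-I_-)^2+K\le\Lambda\int u^2\dd\nu-4I_+I_-\le\Lambda\int(u^2+2.24u^-)\dd\nu\le\Lambda\big(\tfrac7{18}D^++1.12D^-\big).
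\]
The last step holds because $u^2\le\frac7{18}(1-y^2)$ for $0\le u\le0.56$, while $u^2+2u^-=y^2-1$ for $u<0$. Since $\lambda\le5/18$, the last term in \eqref{eq:pairs} is at most $0.49\lambda D^++0.4D^-+0.53\vartheta\beta^2$ in absolute value.

\step3 Adding \eqref{eq:pairs} to the estimate of Lemma~\ref{lem:core}, we obtain
\[
\PP(|\tilde S|<1)/P_0\ge U(p)/P_0+(1+0.01\lambda)D^+-0.4D^--\big(\tfrac{11}{12}+\tfrac\lambda4\big)(g+\kappa\beta^2).
\]
By Lemma~\ref{lem:slope} below and \eqref{eq:budget}, on the other hand,
\[
U(s)/P_0=U(p)/P_0+A(D^+-D^--g-\kappa\beta^2)\quad\text{with}\quad\tfrac{11}{12}+\tfrac\lambda4\le A\le1.
\]
Thus $\PP(|\tilde S|<1)\ge U(s)$. Equality forces $g=\beta=D^+=D^-=0$. In that case $\tilde x_t$ takes only the values $0$ and $\pm1$, and the moment conditions determine \eqref{eq:threepoint}.
\end{proof}

It remains to establish the two lemmas. The first one holds in every dimension.

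\begin{lemma}\label{lem:core}
If $k\ge3$ and $\PP\in\mathcal P^{\rm iid}_d$, then
\[
Q\ge1+\big(1+\tfrac\lambda2\big)D^+-\big(\tfrac{11}{12}+\tfrac\lambda4\big)(g+\kappa\beta^2)+0.26\lambda\Lambda g+0.53\vartheta\beta^2,
\]
and the inequality is strict unless $g=\beta=0$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:one} with $\tau=\lambda\le5/18$ and $\bar u=0.56$ gives $Q\ge1-F+(1+\frac\lambda2)D^+-(1+\lambda)^2\lambda g$. Put $\kappa'=(\frac{11}{12}+\frac\lambda4)\kappa-0.53\vartheta-\beta^2$. By \eqref{eq:sizes} and $\vartheta\ge1/2$,
\[
(1-p)\kappa'\ge\tfrac{11}{12}\big(1+\vartheta-\tfrac5{18}\chi\big)-0.53\vartheta-0.036\chi\ge1.1-0.3\chi>0.
\]
If $g=0$, the claim follows. If $g>0$, we use $6\beta^2g+4r\beta g\le\kappa'\beta^2+(2r+3\beta)^2g^2/\kappa'$, and it suffices to show that
\begin{equation}\label{eq:numeric}
\frac25+3\vartheta g+\frac{(2r+3\beta)^2g}{\kappa'}+\Big[(1+\lambda)^2\lambda+0.26\lambda\Lambda-\frac\lambda4\Big]<\frac{11}{12}.
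\end{equation}
By \eqref{eq:sizes}, the second term is at most $(1-\chi)/3$, and the bracket is at most $0.21\chi+0.18\chi^2+0.03\chi^3$. The third term is at most
\[
\frac{1.6\,(1+0.45\chi)^2(1-\chi)}{9\,(1.1-0.3\chi)}\le0.18(1-\chi^3),
\]
because $(1.1-0.3\chi)(1+\chi+\chi^2)-(1+0.45\chi)^2=0.1(1-\chi)+\chi^2(0.5975-0.3\chi)\ge0$. The left hand side of \eqref{eq:numeric} is thus at most $0.914-\chi(0.123-0.18\chi+0.15\chi^2)$. The quadratic in parentheses has a negative discriminant, and $0.914<11/12$.
\end{proof}

\begin{lemma}\label{lem:slope}
If $Ts\le1/9$ and $0\le p\le\frac52s$, then $U(s)-U(p)=P_0Am$ for some $A\in[\frac{11}{12}+\frac\lambda4,1]$.
\end{lemma}

\begin{proof}
Fourier inversion gives $U(x)=\frac1{2\pi}\int_{-\pi}^\pi(1-x(1-\cos\phi))^T\dd\phi$. Let $\tilde\phi$ have the density $(1-\cos\phi)/(2\pi)$ on $[-\pi,\pi]$. Then $\tilde y=1-\cos\tilde\phi\in[0,2]$ satisfies $\EE\tilde y=3/2$, $\EE\tilde y^2=5/2$ and $-U'(x)=T\,\EE(1-x\tilde y)^{T-1}$. If $\tilde x$ is independent of $\tilde y$ and uniform between $s$ and $p$, the claimed identity therefore holds with
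\[
A=\EE\Big(1+\frac{\tilde\zeta}{T-1}\Big)^{T-1},\qquad\tilde\zeta=\frac{(T-1)(p-\tilde x\tilde y)}{1-p}.
\]
The base of the power is positive, so $1+\EE\tilde\zeta\le A\le\EE e^{\tilde\zeta}$. Put $v=(T-1)s/(1-p)\le1/9$ and note that $\lambda\le\frac52v$. Then
\[
\EE\tilde\zeta=\tfrac14(\lambda-3v)\in\big[\tfrac\lambda4-\tfrac1{12},-\tfrac v8\big],\qquad\EE\tilde\zeta^2=\tfrac13\lambda^2-\tfrac23\lambda v+\tfrac56v^2\le\tfrac54v^2.
\]
This proves the lower bound. As $\tilde\zeta\le\lambda\le5/18$, we have $e^{\tilde\zeta}\le1+\tilde\zeta+0.6\tilde\zeta^2$, and thus $A\le1-v/8+0.75v^2\le1$.
\end{proof}

\begin{rem}[Confidence Intervals]
The Fourier formula and the inequality $(1-x)^T\le1-Tx+T^2x^2/2$ on $[0,1]$ show that $1-U(s)\ge k^{-2}-\frac34k^{-4}$, which exceeds $0.1$ at $k=3$. For every confidence level of at least $90\%$, Theorem~\ref{thm:real} thus identifies the shortest interval of fixed width, centered at the sample mean, that is valid for all distributions with variance $\sigma^2$. Applied to logarithms, it gives the sharp two-sided band for a product of positive i.i.d.\ factors whose moments are known in log-space.
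\end{rem}

\section{Multivariate Chebyshev Bounds}\label{sec:vector}

In higher dimensions the jumps can avoid cancelling each other. Let $a_0,\dots,a_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\mathbb R^d$. They sum to zero, and for all integers $n_0,\dots,n_d$ that are not all equal we have
\begin{equation}\label{eq:simplex}
\Big\|\sum_in_ia_i\Big\|^2=\frac1d\sum_{i<j}(n_i-n_j)^2\ge1.
\end{equation}

\begin{thm}[Identically Distributed Vectors]\label{thm:iidvec}
For all $T\ge2$, $k\ge3$ and $d\ge1$ we have
\[
1-(1-s)^T-\big((d+1)k^2\big)^{-(d+1)}\le{\rm C}^{\rm iid}_d(k)\le1-(1-s)^T.
\]
The upper bound is attained whenever $d\ge T$.
\end{thm}

\begin{proof}
As $p\le\frac52s$ and $\vartheta\le1-p$, we have $\lambda-\frac19\le\vartheta m\le0.6\lambda\le\frac16$. The slope in \eqref{eq:slope} thus satisfies $\frac{11}{12}+\frac\lambda4\le A\le1+\frac\lambda2$. Lemma~\ref{lem:core} and \eqref{eq:budget} now give $Q\ge1+Am=(1-s)^T/P_0$, which proves the upper bound.

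Conversely, let $\tilde x_t$ equal each $a_i$ with probability $s/(d+1)$ and $0$ otherwise. By \eqref{eq:simplex}, $\|\tilde S\|<1$ requires that either all $\tilde x_t$ vanish or every vertex occurs in the sample. The second event is impossible if $d\ge T$, and its probability is always at most $(Ts/(d+1))^{d+1}$.
\end{proof}

The distribution just used has the covariance matrix $(s/d)\mathbb I$, where $\mathbb I$ is the identity. After whitening, Theorem~\ref{thm:iidvec} thus also holds, with its lower bound, for the Mahalanobis distance of the sample mean under a known non-singular covariance matrix, where $\sigma^2=d$.

If the marginals may differ, each summand can jump in its own direction, and the individual drifts can offset each other. This leads to a different formula.

\begin{thm}[Independent Vectors]\label{thm:indvec}
Let $T\ge2$ and $k\ge4$, and let $q<1/2$ solve $q(1-q)=s$. For all $d\ge1$ we have
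\[
{\rm C}^{\rm ind}_d(k)\le1-(1-q)^T-q^T=1-2s^{T/2}\,\mathcal C_T\Big(\frac1{2\sqrt s}\Big).
\]
The bound is attained whenever $d\ge T-1$.
\end{thm}

\begin{proof}
The two expressions agree because $\mathcal C_T(\cosh\phi)=\cosh(T\phi)$, where we take $e^{2\phi}=(1-q)/q$. For attainment, let $a_1,\dots,a_T$ be the vertices of a regular simplex in a subspace of dimension $T-1$, and set $\tilde x_t=(\tilde y_t-q)a_t$ for independent Bernoulli variables $\tilde y_t$ with mean $q$. Then $\tilde S=\sum_t\tilde y_ta_t$, and by \eqref{eq:simplex} we have $\|\tilde S\|<1$ iff all $\tilde y_t$ are equal.

For $T\le3$ the bound equals $Ts$ and follows from Markov's inequality. Assume from now on that $T\ge4$. Then $q\le0.016$ and $Tq\le0.064$, and \eqref{eq:pb} implies
\[
p_t\le\min\{\tfrac52q,\,0.04\},\quad\sum_tp_t\le0.157,\quad\sum_t\|b_t\|^2\le0.0026,\quad\beta\le0.101,\quad g+\tfrac25\Lambda\le0.066.
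\]
Let $V_t$ be the total variance of $\tilde z_t$ given $\mathcal J_t$, with $V_t=0$ if $p_t=0$. Define
\[
d_t^\pm=\EE[(1-\|B+\tilde z_t\|^2)^\pm;\mathcal J_t],\qquad h_t=g_t+\frac{p_t^2V_t}{1-p_t},\qquad\omega_t=\frac{p_t-q}{1-p_t}.
\]
We write $d^\pm$, $h$ and $\omega$ for the sums over $t$. We also set $\Theta=\sum_t\omega_t^2$ and $\Delta=d^++d^-+h+\beta^2$. Steps 1 and 2 show that the samples with at most one jump supply $(1-q)^T$ and a surplus proportional to $\Delta$. Step 3 recovers $q^T$ from this surplus and from the samples in which every index jumps.

\step1 By \eqref{eq:mom} we have $s=(1-p_t)(g_t+\EE[\|\tilde z_t\|^2;\mathcal J_t])+p_t^2V_t$. As $p_t(1-p_t)-s=(p_t-q)(1-p_t-q)$, this can be rewritten as
\begin{equation}\label{eq:indiv}
(1-p_t-q)\,\omega_t=d_t^+-d_t^--h_t-2\langle B,b_t\rangle+p_t\beta^2.
\end{equation}
We multiply by $\omega_t$, sum over $t$ and use $|\omega_t|\le0.025$ to obtain
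\[
0.944\,\Theta\le0.025(d^++d^-+h+0.157\beta^2)+2\beta\sqrt{0.0026\,\Theta}.
\]
The last term is at most $0.1\Theta+0.026\beta^2$, and so $\Theta\le0.04\Delta$. Summing \eqref{eq:indiv} directly gives
\begin{equation}\label{eq:total}
(1-2q)\,\omega=d^+-d^--h-\Big(2-\sum_tp_t\Big)\beta^2+\sum_t(1-p_t)\omega_t^2\le1.04d^+-0.96(d^-+h)-1.8\beta^2.
\end{equation}

\step2 Since $-0.064\le\omega\le0.1$, we have $e^\omega=1+A(1-2q)\omega$ for some $A\in[0.968,1.087]$. Thus
\[
(1-q)^T/P_0=\prod_t(1+\omega_t)\le e^\omega\le1+1.131d^+-0.929(d^-+h)-1.74\beta^2.
\]
Next, apply Proposition~\ref{prop:one} with $\tau=1/3$ and $\bar u=0.47$, and use $4r\beta g\le\beta^2+1.6g^2$. This yields
\[
Q\ge1+1.19D^+-\big(\tfrac25+4.6g+\tfrac{16}9\Lambda\big)g-(1+6g+\beta^2)\beta^2\ge1+1.19d^+-0.71h-1.41\beta^2.
\]
The difference between the two right hand sides is at least $0.05\Delta$. As $P_0\ge0.84$, we conclude that
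\begin{equation}\label{eq:surplus}
\PP(\|\tilde S\|<1,\,\tilde N\le1)\ge(1-q)^T+0.04\Delta.
\end{equation}

\step3 Note that $Tq^{T-2}\le Tq^2\le0.0011$. If $\Delta\ge q^2/T$, then $0.04\Delta\ge q^T$, and we are done. Otherwise $\sum_t(p_t-q)^2\le\Theta\le0.01q^2$, so that $p_t\ge0.9q$ for all $t$. The identity in \eqref{eq:total} gives $(1-2q)\omega\ge-2\Delta$, whence
\[
\sum_t(p_t-q)=(1-q)\omega-\sum_t(1-p_t)\omega_t^2\ge-2.1\Delta.
\]
From $\log(1+x)\ge x-x^2$ for $x\ge-1/2$ we get
\[
\PP(\tilde N=T)=\prod_tp_t\ge q^T\exp\big(-2.1\Delta/q-0.04\Delta/q^2\big)\ge q^T(1-\Delta/q^2).
\]
Given $\tilde N=T$, the mean of $\tilde S$ is
\[
B-\sum_t\frac{b_t}{p_t}=\Big(1-\frac1q\Big)B+\frac1q\sum_t(p_t-q)\frac{b_t}{p_t}.
\]
By \eqref{eq:pb} we have $\|b_t\|\le1.1p_t$, so its norm is at most $(\beta+1.1\sqrt{T\Theta})/q\le0.72\sqrt{T\Delta}/q$. The conditional total variance is $\sum_tV_t\le h/(0.81q^2)\le0.31T\Delta/q^2$. Markov's inequality now yields
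\[
\PP(\|\tilde S\|<1,\,\tilde N=T)\ge q^T(1-\Delta/q^2)(1-T\Delta/q^2)\ge q^T-0.003\Delta.
\]
Adding this to \eqref{eq:surplus} completes the proof.
\end{proof}

\section{Left-Sided Chebyshev Bounds for Products}\label{sec:product}

Let $\mu>0$, and let $\mathcal P_+^{\rm iid}$ contain the distributions in $\mathcal P_1^{\rm iid}$ under which the $\tilde\xi_t$ are non-negative. The i.i.d.\ counterparts of the left-sided bound and of the worst-case value-at-risk in \cite{RKW} are
\[
{\rm L}(\gamma)=\sup_{\PP\in\mathcal P_+^{\rm iid}}\PP\Big(\prod_{t=1}^T\tilde\xi_t\le\gamma\Big)\qquad\text{and}\qquad{\rm WVaR}_\epsilon=\sup\{\gamma\in\mathbb R:{\rm L}(\gamma)\le\epsilon\}.
\]

\begin{thm}[Worst-Case Value-at-Risk]\label{thm:prod}
Let $T\ge2$ and $0<\epsilon\le1/20$, and set
\[
q=1-(1-\epsilon)^{1/T},\qquad\underline\xi=\mu-\sigma\sqrt{\frac{1-q}q},\qquad\overline\xi=\mu+\sigma\sqrt{\frac q{1-q}}.
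\]
Then ${\rm WVaR}_\epsilon=\max\{\underline\xi,0\}\,\overline\xi{}^{\,T-1}$. If $\underline\xi\ge0$, then ${\rm L}(\underline\xi\,\overline\xi{}^{\,T-1})=\epsilon$, and this bound is attained by factors with the distribution $q\delta_{\underline\xi}+(1-q)\delta_{\overline\xi}$.
\end{thm}

\begin{proof}
If $\underline\xi<0$, the two-point distribution with an atom of mass $\sigma^2/(\mu^2+\sigma^2)>q$ at zero shows that ${\rm L}(0)>\epsilon$, and so ${\rm WVaR}_\epsilon=0$. If $\underline\xi\ge0$, the stated distribution is admissible and gives the probability $\epsilon$. Increasing $q$ slightly shows that ${\rm L}(\gamma)>\epsilon$ for all $\gamma>\underline\xi\,\overline\xi{}^{\,T-1}$. It remains to prove ${\rm L}(\underline\xi\,\overline\xi{}^{\,T-1})\le\epsilon$. For $\underline\xi=0$ this follows from the one-sided Chebyshev inequality $\PP(\tilde\xi_t=0)\le q$, so we assume that $\underline\xi>0$. The symbols of Section~\ref{sec:jumps} are redefined in this proof.

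\step1 Set $a=1-\underline\xi/\overline\xi\in(0,1)$ and $\tilde x_t=(\overline\xi-\tilde\xi_t)/(\overline\xi-\underline\xi)$. Then $\EE\tilde x_t=\EE\tilde x_t^2=q$, and we must show that the event $\mathcal S=\{\prod_t(1-a\tilde x_t)>1-a\}$ has probability at least $(1-q)^T$. Note that $Tq\le0.0513$ and $q\le0.0254$.

Say that $t$ jumps if $\tilde x_t\ge1/2$. Let $p$ be the probability of a jump, and let $b$ be the mean of $\tilde x_t$ given that $t$ does not jump. Then $p\le4q\le0.102$. With $\chi=1-p/(4q)\in[0,1]$, the variance of $\tilde x_t$ given no jump is at most $q\chi/(1-p)$. As $\EE[\tilde x_t;\tilde x_t\ge1/2]\le2q$, we also have $-q/(1-p)\le b\le q$.

Define $x^\star$ through $(1-ax^\star)(1-ab)^{T-1}=1-a$. By the mean value theorem, $1-x^\star=\omega b$ with $0\le\omega\le(T-1)/0.95$, and $\omega\le T-1$ if $b<0$. Hence $(1+\omega)q\le0.054$. The number $R=x^\star-b=1-(1+\omega)b$ lies in $[0.946,1]$ if $b\ge0$ and in $[1,1.058]$ if $b<0$. With $\tilde z_t=(\tilde x_t-b)/R$ and $\alpha=aR/(1-ab)\in(0,1)$ we obtain
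\[
\mathcal S=\Big\{\prod_{t=1}^T(1-\alpha\tilde z_t)>1-\alpha\Big\}.
\]
If $t$ jumps, then $\tilde z_t\ge0.47$. Given that $t$ does not jump, $\tilde z_t$ is centered and at most $0.53$. Its conditional variance, which we denote by $g/T$, satisfies $g\le Tq\chi/((1-p)R^2)\le0.064\chi$.

\step2 Let $\varphi(z)=\theta z^2+(1-\theta)z$, where $\theta=0.89$ if $b\ge0$ and $\theta=1.03$ if $b<0$. Since $\tilde x_t$ has the first two moments of a Bernoulli variable,
\[
\EE\varphi(\tilde z_t)-q=\frac b{R^2}\Big[\theta\big((1-q)x^\star+q\omega(1-b)\big)-R\big(1-(1+\omega)q\big)\Big].
\]
If $b\ge0$, the factor multiplying $\theta$ is at most $R+0.054\le R/0.946$, and the bracket is negative because $\theta<0.946^2$. If $b<0$, then $x^\star\ge1$ and $R=x^\star+|b|\le1.03x^\star$, so the bracket is non-negative. In both cases $\EE\varphi(\tilde z_t)\le q$.

Let $P_0=(1-p)^T$, and let $\nu$ be $T/(1-p)$ times the distribution of $\tilde z_t$ restricted to the event that $t$ jumps. Then
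\[
m=\frac{T(p-q)}{1-p}\le\int(1-\varphi)\dd\nu-\theta g.
\]
As $-Tq\le\vartheta m\le3Tq$, formula \eqref{eq:slope} with $q$ in place of $s$ provides $A\in[0.974,1.09]$ with
\begin{equation}\label{eq:target}
(1-q)^T/P_0=1+Am\le1+A\int(1-\varphi)^+\dd\nu-0.866\,g.
\end{equation}

\step3 Suppose that exactly one index jumps, to the value $z=1-u\le1$. The variable $\tilde Y=\alpha^{-1}(\prod_t(1-\alpha\tilde z_t)-1+\alpha)$ then has conditional mean $u\in[0,0.53]$. Its conditional variance is at most $\alpha^{-2}(e^{\alpha^2\vartheta g}-1)\le1.04\vartheta g$. The indicator of $\mathcal S=\{\tilde Y>0\}$ dominates $2.4\tilde Y-1.44\tilde Y^2$. Thus $\mathcal S$ has conditional probability at least
\[
u(2.4-1.44u)-1.5\vartheta g\ge1.09\,u(2.03-1.03u)-1.5\vartheta g\ge A(1-\varphi(z))^+-1.5\vartheta g.
\]
Here the first inequality is linear in $u$ after division by $u$ and holds at both ends of the interval. The second one uses $1-\varphi(z)=u(1+\theta-\theta u)$. For $z>1$ the final lower bound is non-positive and holds trivially.

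The mass of $\vartheta\nu$ is at most $Tp\le0.2052(1-\chi)$. Bounding the samples without jumps through Lemma~\ref{lem:small} below, we obtain
\[
\PP(\mathcal S)/P_0\ge1+A\int(1-\varphi)^+\dd\nu-\big[H(0.064\chi)+0.31(1-\chi)\big]g.
\]
The bracket is convex in $\chi$, and it is below $0.83$ at $\chi=0$ and below $0.84$ at $\chi=1$. Comparison with \eqref{eq:target} gives $\PP(\mathcal S)\ge(1-q)^T$.
\end{proof}

The last step used the following variant of Bennett's argument \cite{Bennett}.

\begin{lemma}\label{lem:small}
Let $\alpha\in(0,1)$, and let $\tilde z_1,\dots,\tilde z_T\le0.53$ be independent and centered with $\sum_t\EE\tilde z_t^2=g<\infty$. Then
\[
\PP\Big(\prod_{t=1}^T(1-\alpha\tilde z_t)\le1-\alpha\Big)\le gH(g),\qquad\text{where}\quad H(g)=\frac{e^{11.24g}-1-3g}{16.08\,g}.
\]
Extended continuously to $g=0$, the function $H$ is increasing and convex on $[0,\infty)$.
\end{lemma}

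\begin{proof}
The function $\psi(z)=\log(1-\alpha z)/\log(1-\alpha)$ is increasing and convex on $(-\infty,1]$, with $\psi(0)=0$, $\psi(1)=1$ and $\psi'''>0$. Hence $|\psi(z)|\le|z|$. Moreover, $(\psi(z)-\psi'(0)z)/z^2$ is increasing and therefore lies in $[0,1]$. It follows that $\tilde W=\sum_t\psi(\tilde z_t)$ has a mean $w\in[0,g]$.

The function $f(y)=e^{3y}-1-3y$ is non-negative, and $f(y)/y^2$ is increasing. Thus $f(y)\le8.24y^2$ for $y\le0.53$, and independence yields $\EE e^{3\tilde W}\le e^{3w+8.24g}$. The event in question is $\{\tilde W\ge1\}$. Its probability is at most
\[
\frac{\EE f(\tilde W)}{f(1)}\le\frac{e^{3w+8.24g}-1-3w}{16.08}\le gH(g),
\]
because the middle expression increases in $w\ge0$. Finally, the power series of $H$ has non-negative coefficients.
\end{proof}

\section{Numerical Examples}\label{sec:examples}

\subsection{Comparison of the Bounds for Sums}

Table~\ref{tab} lists the three sharp bounds at $k=4$. They fall short of $1/k^2$ only by terms of order $k^{-4}$, and our theorems show that independence offers no more than this. As $T\to\infty$, the bound of Theorem~\ref{thm:real} tends to $1-e^{-1/k^2}I_0(1/k^2)$, where $I_0$ is the modified Bessel function. At $k=3$ this limit is $0.1024$, compared with $0.1111$ in \eqref{eq:classical}. The two dimension-free bounds tend to $1-e^{-1/k^2}$. For i.i.d.\ vectors in the plane and $k\ge3$, the dimension-free bound is already within $5.1\cdot10^{-5}$ of the truth.

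\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
& $T=2$ & $T=3$ & $T=10$ & $T\to\infty$\\\hline
Classical bound $1/k^2$ & 0.0625 & 0.0625 & 0.0625 & 0.0625\\
Independent vectors (Theorem~\ref{thm:indvec}) & 0.0625 & 0.0625 & 0.0611 & 0.0606\\
I.i.d.\ vectors (Theorem~\ref{thm:iidvec}) & 0.0615 & 0.0612 & 0.0608 & 0.0606\\
I.i.d.\ real variables (Theorem~\ref{thm:real}) & 0.0610 & 0.0606 & 0.0599 & 0.0597
\end{tabular}
\caption{Chebyshev bounds for $k=4$, rounded to four decimals.}\label{tab}
\end{table}

The i.i.d.\ formulas do not extend to all $k>1$. For $T=2$ and $k=\sqrt2$, two fair random signs give the probability $1/2$, whereas the expressions in Theorems~\ref{thm:real} and~\ref{thm:iidvec} equal $13/32$ and $7/16$. The smallest threshold for $k$ that works for all $T$ thus lies between $\sqrt2$ and $3$.

\subsection{Value-at-Risk of Terminal Wealth}

Suppose that a portfolio has i.i.d.\ monthly gross returns with $\mu=1.01$ and $\sigma=0.04$. For $T=12$ and $\epsilon=5\%$, Theorem~\ref{thm:prod} gives $\underline\xi\approx0.399$, $\overline\xi\approx1.0126$ and ${\rm WVaR}_\epsilon\approx0.458$. The worst case consists of one crash in an otherwise steady year. In general, for $\epsilon\le5\%$ the worst-case value-at-risk is positive iff $(1+\sigma^2/\mu^2)^T<1/(1-\epsilon)$. It increases with $\mu$, and it depends on a fixed-mix portfolio only through the mean and the variance of its one-period return. The bisection over semidefinite programs in \cite{RKW} can thus be replaced by a single formula when the returns are i.i.d.

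\end{document}
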